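# Critical slowing down at the singular points of the one matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Langevin dynamics of the one matrix model with polynomial potential, for every Dyson index $\beta>0$. The eigenvalue statistics near a singular point of the spectrum are governed by a double scaling exponent $\Delta$. We prove that this exponent also governs the approach to equilibrium. If the spectrum is connected and the effective potential has no barrier, the relaxation time is $n^{1-2\Delta+o(1)}$, where $\Delta$ belongs to the most degenerate real zero of the spectral curve. It is bounded if there is no singular point. We find the exact order for singular edges of every order, and for a single interior singular point, where there is an additional logarithm. In particular the relaxation time is of order $n^{1/3}\log n$ at the Painlevé II transition and $n^{3/7}$ at the first singular edge.

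## 1 Introduction

Let $V$ be a real polynomial of even degree $q$ with positive leading coefficient, and let $\beta>0$. On $\mathbb W=\{x_1<\dots<x_n\}$ consider the probability measure
$$\mathbb P(dx)=e^{-H(x)}dx,\qquad H(x)=\log Z_n+\frac{\beta n}{2}\sum_iV(x_i)-\beta\sum_{i<j}\log(x_j-x_i).\tag{1.1}$$
For $\beta=2$ this is the eigenvalue law of the hermitian one matrix model. It is reversible for *Dyson Brownian motion*,
$$dx_i=\sqrt{\tfrac{2}{\beta n}}\,dB_i+\Big(\frac1n\sum_{j\ne i}\frac1{x_i-x_j}-\frac12V'(x_i)\Big)dt,\tag{1.2}$$
with reflection at collisions if $\beta<1$. The *relaxation time* is the inverse of the spectral gap,
$$t_{\rm rel}=\sup_F\frac{\operatorname{Var}F}{\mathcal E(F)},\qquad \mathcal E(F)=\frac1{\beta n}\mathbb E|\nabla F|^2.\tag{1.3}$$
Here and below $F$ ranges over Lipschitz functions on $\mathbb W$.

In this paper we determine how $t_{\rm rel}$ grows when the model is at, or within the double scaling window of, a singular point of any order. We do not treat hard edges, singular weights, or potentials with a barrier, for which exponentially slow relaxation is expected.

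### 1.1 Motivations

Singular points are the phase transitions of the matrix model, and for $\beta=2$ their equilibrium theory is well developed. The closing of a gap leads to Painlevé II [BI, CK], and the first singular edge to the Painlevé I hierarchy [CV]. Atkin [A] describes singular points of all orders by one canonical Riemann–Hilbert problem, on the scale $n^{-\Delta}$. For general $\beta$, a central limit theorem at criticality is proved in [BLS].

A phase transition also has a dynamical exponent, which measures how slowly equilibrium is reached. The double scaling limit of the Langevin dynamics was considered in the physics literature by Marinari and Parisi [MP]. Rigorous results are much scarcer.

- For uniformly convex $V$, the relaxation time is bounded; see Chafaï and Lehec [CL].
- For the double well, Donati-Martin, Groux and Maïda [DGM] showed that the $n=\infty$ flow converges to equilibrium up to the critical coupling, without a rate. Convergence fails for deep wells [BS].
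- Critical spectral gaps are known for Curie–Weiss type models [BM, Mo], where the slow variable is a finite dimensional order parameter.

We know of no earlier determination of the dynamical exponent at a singular point of (1.1), even for $\beta=2$. The slow variables here are the positions of a bounded number of eigenvalues, coupled to the others on every scale.

Our proof uses several known ideas. Local laws were derived from loop equations in [BMP], and convexification was used in [BEY]. Transport maps come from [Sh, BFG]. The combination of a local Poincaré inequality with an estimate outside a good set follows [BBCG]. Exchanging two configurations after a shift of labels is a form of Sheffield's cluster swapping [She].

### 1.2 Statement of results

We prove the following.

1. The dynamical exponent is determined by the orders of the real zeros of the spectral curve.
2. In the basic cases we obtain the exact order of $t_{\rm rel}$.
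3. The eigenvalues are rigid down to the double scaling length, even after $\mathbb P$ is tilted by a function of small Dirichlet energy.

#### 1.2.1 Definitions for the double scaling limit

**Definition 1.1.** Let $h$ be a polynomial with $h\ge0$ on $\mathbb R$, such that $\rho(t)=\frac1{2\pi}h(t)\sqrt{1-t^2}$ is a probability density on $[-1,1]$. The *spectral curve* is $y(z)=h(z)\sqrt{z^2-1}$. Let $\mathcal Z\ni\pm1$ be its set of real zeros. For $x_*\in\mathcal Z$ of order $\kappa_*$ put
$$\Delta_*=\frac1{\kappa_*+1},\qquad \ell_*=n^{-\Delta_*},\qquad \zeta=\max\Big(0,\ \max_{x_*\in\mathcal Z}(1-2\Delta_*)\Big).$$
We call $x_*$ an *edge* if $|x_*|=1$, an *interior zero* if $|x_*|<1$, and an *exterior zero* if $|x_*|>1$.

At an edge $\kappa_*\in\{\frac12,\frac52,\frac92,\dots\}$, and otherwise $\kappa_*\in\{2,4,\dots\}$. At edges and interior zeros, $\Delta_*$ is the exponent of [A]. An exterior zero is a flat point of the effective potential, not a birth of a cut.

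**Assumptions 1.2.** Let $h_n\to h$ be real polynomials of the same degree as $h$. Define $y_n$ and $\rho_n$ from $h_n$ as above, and assume $\int\rho_n=1$. Every zero of $h_n$ which tends to a point $x_*\in\mathcal Z$ lies within $O(\ell_*)$ of it. The potential $V=V_n$ is such that $V'$ is the polynomial part of $y_n$ at infinity, that is,
$$V'(z)-y_n(z)=2\int\frac{\rho_n(s)}{z-s}\,ds.$$

**Remark 1.3.** The choice $h_n=h$ gives, up to an affine change of variable, every polynomial potential whose equilibrium measure has connected support and whose effective potential is monotone on each side of the support. The dependence on $n$ allows double scaling limits. In particular $\rho_n$ may be negative near a singular point.

Fix a sufficiently small $\alpha>0$, in particular such that $\theta_*:=\alpha(\kappa_*+1)\le\frac1{10}$ for all $x_*$. Put
$$N_x(t)=\#\{i:x_i\le t\},\qquad D_x(t)=N_x(t)-n\int_{-\infty}^t\rho_n .$$

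**Definition 1.4.** The *good set* $\mathcal G=\mathcal G_K$ consists of the $x\in\mathbb W$ with $-1-K\ell_{-1}\le x_1$ and $x_n\le1+K\ell_1$ such that
$$|D_x(t)-b_*|\le K\big(1+|t-x_*|/\ell_*\big)^{\theta_*}\qquad\text{for all }t\in\mathbb R,\ x_*\in\mathcal Z\cap[-1,1].\tag{1.4}$$
Here $b_*=0$ at an edge and $b_*=D_x(x_*)$ at an interior zero.

#### 1.2.2 Main theorems

**Theorem 1.5.** *Let $\beta>0$ and let Assumptions 1.2 hold. Then as $n\to\infty$:*

1. *$c\,n^\zeta\le t_{\rm rel}\le n^{\zeta+o(1)}$.*
2. *If there is no interior zero, then $t_{\rm rel}\asymp n^\zeta$.*
3. *If $h$ has exactly one real zero and it lies in $(-1,1)$, then $t_{\rm rel}\asymp n^\zeta\log n$.*

When an interior zero is accompanied by another real zero of $h$, we obtain only the exponent.

**Theorem 1.6.** *For every $\varepsilon>0$ there are $K$ and $C$ such that, for large $n$ and all $F$,*
$$\mathbb E[F^2\mathbf 1_{\mathcal G^c}]\le\varepsilon\,\mathbb E F^2+Cn^\zeta\mathcal E(F).$$

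Throughout, $n$ is large and constants do not depend on $n$.

## 2 Properties of the model

### 2.1 Loop equations

For a smooth function $u$ let $\partial_u=\sum_iu(x_i)\partial_i$, and write $u[\,\cdot\,,\dots,\cdot\,]$ for divided differences. Define
$$\mathcal L_u=\partial_uH-\sum_iu'(x_i)=\frac{\beta n}2\sum_i(uV')(x_i)-\frac\beta2\sum_{i,j}u[x_i,x_j]+\Big(\frac\beta2-1\Big)\sum_iu'(x_i).$$
The flow of $u$ preserves the ordering, so integration by parts gives
$$\mathbb E[\mathcal L_uf]=\mathbb E[\partial_uf].\tag{2.1}$$
We have $\partial_i\mathcal L_u=\beta n\,U_x[u](x_i)$, where
$$U_x[u](t)=\tfrac12(uV')'(t)-\frac1n\sum_ju[t,t,x_j]+\Big(\frac12-\frac1\beta\Big)\frac{u''(t)}n .$$
Since $\mathcal L_u$ is quadratic in the empirical measure,
$$\mathcal L_u(X)-\mathcal L_u(x)=\frac{\beta n}2\int(N_x-N_X)\,(U_x[u]+U_X[u])\,dt.\tag{2.2}$$

The equilibrium version of $U_x$ is $U^0[u](t)=\frac12(uV')'(t)-\int u[t,t,s]\rho_n(s)\,ds$. It is analytic wherever $u$ is. On $(-1,1)$,
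$$U^0[u]=\mathcal K(u\rho_n),\qquad \mathcal Kw(t)=\frac d{dt}\,{\rm p.v.}\!\int\frac{w(s)}{t-s}\,ds={\rm p.v.}\!\int\frac{w(t)-w(s)}{(t-s)^2}\,ds.\tag{2.3}$$

**Lemma 2.1.** *Let $u=\sum_Iu_I$, where $u_I$ is supported in an interval $I$ and $|u_I^{(j)}|\le A_I|I|^{-j}$ for $j\le3$. Then*
$$|U_x[u](t)-U^0[u](t)|\le\frac Cn\sum_I\frac{A_I(1+{\rm osc}_I)}{(|I|+{\rm dist}(t,I))^2},\qquad {\rm osc}_I=\inf_b\,|I|\int\frac{|D_x(s)-b|\,ds}{(|I|+{\rm dist}(s,I))^2}.$$

*Proof.* The contribution of $u_I$ is $\frac1n\int u_I[t,t,s,s](D_x(s)-b)\,ds+O(|u_I''(t)|/n)$, for any $b$. Moreover
$$|u_I[t,t,s,s]|\le CA_I|I|\,(|I|+{\rm dist}(t,I))^{-2}(|I|+{\rm dist}(s,I))^{-2}.\qquad\square$$

We will use dyadic partitions of unity about a point $x_*$, down to a scale $r\ge\ell_*$. These have one interval of length $\asymp r$ containing $x_*$, and for each $j\ge1$ boundedly many intervals whose length and distance from $x_*$ are $\asymp2^jr$. Suppose that $A_I\le\lambda(1+j)|I|^{-\kappa_*}$ and ${\rm osc}_I\le C(|I|/\ell_*)^{\theta_*}$. Since $n\ell_*^{\kappa_*+1}=1$ and $\kappa_*+1-\theta_*\ge1.4$, these intervals contribute at most
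$$C\lambda\,\frac{\ell_*}{r}\cdot\frac{r}{(r+|t-x_*|)^2}.\tag{2.4}$$

### 2.2 Exchanging two configurations

Fix an integer $k$. Given $x,x'\in\mathbb W$, pair $x_i$ with $x'_{i+k}$ whenever both exist. Form $X$ from $x$, and $X'$ from $x'$, by giving $X$ the larger and $X'$ the smaller member of each pair. Unpaired points are unchanged.

If $k\le0$, then $X$ and $X'$ are ordered, and
$$N_X=\min(N_x,N_{x'}-k),\qquad N_{X'}=\max(N_x+k,N_{x'}).\tag{2.5}$$
If $k>0$ we require
$$x'_k<x_1,\qquad x'_n<x_{n-k+1}.\tag{2.6}$$
Then $X$ and $X'$ are again ordered, (2.5) holds on $[x_1,x_n']$, and $N_X=N_x$ elsewhere.

**Lemma 2.2.** *In both cases*
$$H(x)+H(x')-H(X)-H(X')\ge\beta\int(N_x-N_X)\,\Phi\,dt,\qquad\Phi(t)=\sum\frac1{t-x_j}-\sum\frac1{t-x'_j},$$
*where the sums run over unpaired points. Moreover, if $f_1,\dots,f_4\ge0$ on $\mathbb W$ satisfy $f_1(x)f_2(x')\le f_3(X)f_4(X')$ whenever the left side is nonzero, then $\int f_1\int f_2\le\int f_3\int f_4$.*

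*Proof.* The potential terms cancel. The interaction between paired labels has the right sign, because $\partial_s\partial_t\log(t-s)>0$. The interaction between paired and unpaired labels gives exactly the integral.

For fixed unpaired points, the second statement is the four functions theorem [AD, KR]. That theorem gives the stated conclusion on $\mathbb R^N$ under the hypothesis $f_1(x)f_2(x')\le f_3(x\vee x')f_4(x\wedge x')$. Now integrate over the unpaired points. $\square$

## 3 Rigidity: Proof of Theorem 1.6

For $z$ in the upper half plane $\mathbb H$, write $\eta=\operatorname{Im}z$ and $O_z=\{|w-z|\le\eta/2\}$. Put $a=\alpha/3$ and
$$\bar y(z)=\prod_{x_*\in\mathcal Z}|z-x_*|^{\kappa_*},\qquad d(z)={\rm dist}(z,\mathcal Z),\qquad\mathcal N=n\,d\,\bar y,$$
$$\omega=\Big(\frac d\eta\big(\mathcal N+\mathcal N^{-1}\big)\Big)^a\ge1,\qquad\tilde\omega=\omega\,(1+\eta\bar y)^{-2a}.$$
We take $\alpha$ so small that $\eta|\nabla\log\tilde\omega|\le\frac14$. The empirical spectral curve is
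$$y_x(w)=V'(w)-\frac2n\sum_i\frac1{w-x_i}.$$

### 3.1 The loop equations under a tilted measure

Let $k_z(s)=\eta^{2q}(s-z)^{-q}(s-\bar z)^{-q}$. For $f$ analytic on $\mathbb H$, extended by $f(\bar w)=\overline{f(w)}$, define
$$\langle f\rangle_z=\frac1{2\pi i\eta}\oint_{\partial O_z\cup\,\partial O_{\bar z}}k_z(w)f(w)\,dw ,$$
where $O_{\bar z}$ is the mirror image of $O_z$. This functional annihilates real polynomials of degree at most $2q-2$. For real $s$ we have $k_z(s)=-\eta\langle(\cdot-s)^{-1}\rangle_z$. Hence
$$\mathcal C_z:=\sum_ik_z(x_i)=\frac{n\eta}2\langle y_x\rangle_z\le C\mathcal Y_z,\qquad \mathcal Y_z:=1+n\eta\bar y(z)+n\eta\max_{O_z}|y_x|.\tag{3.1}$$

**Lemma 3.1.** *For each $K\ge1$ there is an event $\mathcal A_K$ such that*
$$\mathbb E[F^2\mathbf 1_{\mathcal A_K^c}]\le CK^{-4}\,\mathbb EF^2+Cn^\zeta\mathcal E(F),\tag{3.2}$$
*and on which, for all $z$ outside a set of hyperbolic area at most 1,*
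$$(n\eta)^2|\langle y_x^2\rangle_z|\le CK\,\tilde\omega(z)\,\mathcal Y_z .\tag{3.3}$$

*Proof.* For $u(s)=1/(w-s)$, the first two terms of $\mathcal L_u$ equal $-\frac{\beta n^2}8y_x(w)^2$ plus a real polynomial in $w$ of degree $2q-2$. So for $u=\eta k_z$,
$$\mathcal L_u=\frac\beta8(n\eta)^2\langle y_x^2\rangle_z+\Big(\frac\beta2-1\Big)\sum_iu'(x_i).$$
We have $|u'|+|uu''|\le Ck_z$, and $n\eta|\partial_uy_x|\le C\mathcal C$ on $O_z$. Therefore
$$|\partial_u\mathcal L_u|\le C\mathcal Y\mathcal C,\qquad |\partial_u\mathcal C|+|\partial_u\mathcal Y|\le C\mathcal C.$$
Put $Q=\sqrt{\mathcal Y(1+\mathcal C)}$ and $R=\mathcal L_u/Q$. Then $|\partial_uQ|\le CQ$ and $|\partial_uR|\le C(Q+|R|)$.

Fix $j\ge4$ with $ja>1$. For $\tau\ge1$ let $\psi(R)={\rm sgn}(R)\min(1,|R|/\tau)^j$. Applying (2.1) to $F^2\psi/Q$ gives
$$\mathbb E[F^2R\psi]\le2\,\mathbb E\frac{|F\psi\,\partial_uF|}Q+C\,\mathbb E\big[F^2\big((1+|R|)|\psi'|+|\psi|\big)\big].$$
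Now $C((1+|R|)|\psi'|+|\psi|)\le\frac14R\psi+C'\tau^{-j}$, and $\tau\psi^2\le R\psi$. Absorbing these terms on the left, we obtain
$$\mathbb E[F^2\mathbf 1_{|R|>\tau}]\le C\tau^{-j}\,\mathbb EF^2+\frac C\tau\,\mathbb E\frac{|\partial_uF|^2}{Q^2}.$$
By Cauchy–Schwarz,
$$\frac{|\partial_uF|^2}{Q^2}\le\frac{\eta^2}{1+n\eta\bar y(z)}\sum_ik_z(x_i)|\partial_iF|^2 .$$

Take $\tau=K\omega(z)$, and let $\mathcal A_K$ be the event that $\{z:|R|>K\omega(z)\}$ has hyperbolic area at most 1. Integrate over $z$ against $dA/\eta^2$. In polar coordinates about each $x_*$ and about infinity one finds $\int\omega^{-j}dA/\eta^2\le C$. Also, uniformly in $s$,
$$\int\frac{n\eta^2}{1+n\eta\bar y}\,\frac{k_z(s)}{\omega}\,\frac{dA}{\eta^2}\le C\sum_{x_*}\int_0^1\min(n\eta^2,\eta^{1-\kappa_*})\frac{d\eta}\eta+C\int_1^\infty\frac{d\eta}{\eta^{1+a}}\le Cn^\zeta .$$
This proves (3.2).

Finally, (3.1) and $\mathcal C\le n$ give $\mathcal C\le CQ$ and $Q\le C\mathcal Y(1+\eta\bar y)^{-1/2}$. These imply (3.3). $\square$

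### 3.2 Two uniqueness lemmas

**Lemma 3.2.** *If $Y$ is analytic on $\mathbb H$ and $\langle Y\rangle_z=0$ on a set of positive measure, then $Y$ is a real polynomial.*

*Proof.* By real analyticity $\langle Y\rangle_z$ vanishes identically. Evaluate the two residues and treat $w=\bar z$ as an independent variable. This gives
$$\sum_{j<q}c_jY^{(j)}(z)(z-w)^j=\sum_{j<q}c_jY^{(j)}(w)(w-z)^j,\qquad z,\bar w\in\mathbb H,$$
with $c_0\ne0$. The left side is a polynomial in $w$ and the right side is a polynomial in $z$. So both equal one polynomial $B(z,w)$. Then $c_0Y(z)=B(z,z)$ in both half planes. $\square$

By a *local model* we mean the leading homogeneous term of $y$ at a point of $\mathcal Z$. Up to positive factors, translations and the reflection $g(w)\mapsto-\overline{g(-\bar w)}$, it is $iw^\kappa$ at an interior zero and $w^\kappa$ otherwise.

**Lemma 3.3.** *Let $g$ be a local model, or a positive multiple of $y$ in a rescaled and translated variable. Let $f$ be analytic on $\mathbb H$. Suppose that $(g+f)^2$ is a real polynomial and that $\operatorname{Im}(g+f)\ge0$ on $\mathbb R$. Suppose also that, as $v\to\infty$, $f(iv)=O(v^{-3/4})$ in the first case and $f(iv)=o(1/v)$ in the second. Then $f=0$.*

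*Proof.* The function $f$ is continuous up to $\mathbb R$, and $f/g$ has a real convergent expansion in $1/w$ at infinity. Let $\phi=\operatorname{Im}\int f$, and suppose that $\phi$ is not constant. On $\mathbb R$, the derivative of $\phi$ is $\operatorname{Im}f$ and its inward normal derivative is $\operatorname{Re}f$. Let $\Sigma$ be the closure of $\{t:\operatorname{Im}g(t)>0\}$. This is an interval, empty for an exterior zero.

We claim that $\phi$ has no global extremum at an interior point $t_0$ of $\Sigma$. Indeed, Hopf's lemma would give $\operatorname{Re}(g+f)(t_0)\ne0$. Then $g+f$ would be real near $t_0$. So $\phi'=-\operatorname{Im}g<0$ almost everywhere near $t_0$, which is impossible.

For an interior model, $\Sigma=\mathbb R$ and $\phi=s\log|w|+{\rm const}+o(1)$ with $s$ real. Thus $\phi$ attains a global extremum on $\mathbb R$, a contradiction.

In the other cases, after a reflection, there is a half-line to the right of $\Sigma$, and $g\ge0$ on it. At infinity, $f$ is $O(w^{-1})$ for an exterior model, $O(w^{-3/2})$ for an edge model and $O(w^{-2})$ for $y$. So $\phi$ is bounded, and we normalise it to vanish for large positive $w$. It then tends to zero at infinity, except for an exterior model, where it is constant for large negative $w$. Outside $\Sigma$ it is nondecreasing along $\mathbb R$. Hence $\phi\le0$ to the right of $\Sigma$, and $\phi\ge0$ to the left of a bounded nonempty $\Sigma$.

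Suppose $\inf\phi<0$, and let $t_0$ be the largest real minimiser. By the above, $t_0$ is the right endpoint of $\Sigma$ or lies to the right of $\Sigma$. There are points arbitrarily close to $t_0$ with $\operatorname{Im}(g+f)>0$, so $\operatorname{Re}(g+f)(t_0)=0$. The normal derivative at $t_0$ is therefore $-g(t_0)\le0$. This contradicts Hopf's lemma.

A positive maximum cannot lie to the right of $\Sigma$ or in its interior. To the left of $\Sigma$ it is excluded by the mirror image of the last argument. $\square$

### 3.3 Stability

**Lemma 3.4.** *There is a constant $C$ such that, for large $n$ and all $K\ge1$, on $\mathcal A_K$,*
$$n\eta\,|y_x(z)-y_n(z)|\le CK\tilde\omega(z)\qquad\text{for all }z\in\mathbb H .$$

*Proof.* Let $S=\sup_zn\eta|y_x-y_n|/\tilde\omega$. This is finite, because $\eta|y_x-y_n|\le C$ and $y_x-y_n=O(z^{-2})$. Suppose that $S/K\to\infty$ along a sequence of configurations with $n\to\infty$. We pass to subsequences freely.

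*Rescaling.* Choose $z_n=t_n+i\eta_n$ at which the ratio exceeds $S/2$. Put $A_n=S\tilde\omega(z_n)$ and
$$f_n(w)=\frac{n\eta_n}{A_n}(y_x-y_n)(t_n+\eta_nw),\qquad g_n(w)=\frac{n\eta_n}{A_n}\,y_n(t_n+\eta_nw),\qquad\gamma_n=\max_{O_i}|g_n| .$$
Then $|f_n(i)|\ge\frac12$ and
$$|f_n(w)|\le\frac{\tilde\omega(t_n+\eta_nw)}{\tilde\omega(z_n)\operatorname{Im}w}.\tag{3.4}$$
So $f_n\to f\ne0$ locally uniformly. On vertical lines $w=t+iv$, the limit is $O(v^{-3/4})$ as $v\to\infty$ and $O(v^{-5/4})$ as $v\to0$.

Since $g_n^2$ is a real polynomial of bounded degree, we may assume $g_n/(1+\gamma_n)\to g$ and $1/(1+\gamma_n)\to\epsilon\in[0,1]$. If $g=0$ then $\epsilon=1$.

*The limit equation.* Assumptions 1.2 give $n\eta\bar y(z)\le C(1+n\eta\max_{O_z}|y_n|)$. It follows that $A_n(1+\gamma_n)\ge c$. Indeed, either $n\eta_n\bar y(z_n)$ is large and $A_n\gamma_n\ge1$, or $\tilde\omega(z_n)\ge c$ and $A_n\to\infty$. Hence $\mathcal Y\le CA_n(1+\gamma_n)$ for $w$ in a compact set. There (3.3) becomes
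$$|\langle2f_ng_n+f_n^2\rangle_w|\le C\,\frac KS\,(1+\gamma_n),$$
outside a set of area at most 1. By Lemma 3.2, $Y=2fg+\epsilon f^2$ is a real polynomial.

*The possible limits $g$.* If $g$ is constant, then $Y$ decays along the imaginary axis. So $Y=0$, and then $f=0$. This case includes $|z_n-x_*|=O(\ell_*)$, where $\gamma_n\to0$. If $g$ is not constant, there are three possibilities.

- (A) $\ell_*\ll\eta_n\ll1$ and $t_n-x_*=O(\eta_n)$ for some $x_*\in\mathcal Z$. Then $g$ is a local model.
- (B) $z_n$ converges in $\mathbb H$. Then $g$ is a rescaling of $y$.
- (C) $\eta_n\to\infty$ and $t_n=O(\eta_n)$. Then $g=c(w-w_*)^{q-1}$, and $\epsilon=0$ because $A_n\le Cn$.

For $\ell_*\le\eta\le1$ we have $\tilde\omega(x_*+i\eta)\asymp(n\eta^{\kappa_*+1})^a$. So in cases (A) and (B), (3.4) gives $f(w_*+iv)=o(1/v)$ as $v\to0$, at each real zero $w_*$ of $g$. For $\eta\gtrsim1+|\operatorname{Re}z|$ we have $\tilde\omega\asymp n^a(\eta\bar y)^{-a}$. So in cases (B) and (C), $f(iv)=o(1/v)$ as $v\to\infty$.

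*The case $\epsilon=0$.* Here $f^2=Y^2/4g^2$ is a real rational function, whose poles can only be real zeros of $g$.

- In (A) it has at most one simple pole, and it is $O(w^{-2})$ at infinity.
- In (B) its poles are simple. By parity they can only be the two edges. It is $O(w^{-3})$ at infinity.
- In (C) it has at most one pole, of order at most two, and it is $O(w^{-3})$ at infinity.

In each case $f=0$.

*The case $\epsilon>0$.* Here $(g+\epsilon f)^2=g^2+\epsilon Y$ is a real polynomial. By (3.1), $\langle g+\epsilon f\rangle_w\ge0$ for all $w$. Letting $w$ tend to the real axis gives $\operatorname{Im}(g+\epsilon f)\ge0$ on $\mathbb R$. Lemma 3.3 gives $f=0$.

All cases contradict $f\neq0$. $\square$

### 3.4 The counting function

**Lemma 3.5.** *On $\mathcal A_K$, for all $x_*\in\mathcal Z\cap[-1,1]$ and $t\in\mathbb R$,*
$$|D_x(t)-D_x(x_*)|\le CK\big(1+|t-x_*|/\ell_*\big)^{\theta_*}.\tag{3.5}$$

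*Proof.* Let $P(z)=-\frac1\pi\int\arg(z-s)\,dD_x(s)$ be the harmonic extension of $D_x$. By Lemma 3.4, $\eta|\nabla P|\le CK\tilde\omega$.

First let $t$ lie in a small fixed neighbourhood of $[-1,1]$, and let $x_*$ be the nearest point of $\mathcal Z$. Put $\mathcal M=(1+|t-x_*|/\ell_*)^{\kappa_*+1}$, and $z=t+i\eta$ with $\eta=(\ell_*+|t-x_*|)/\mathcal M$. For this $z$ we have $n\int k_z|\rho_n|\le C$. Expand
$$\log(t+i0-s)=\log(z-s)-\sum_{j<2q}\frac1j\Big(\frac{i\eta}{z-s}\Big)^j+\text{remainder}.$$
The imaginary part of the remainder is $O(k_z(s))$. Integrating against $dD_x$ gives
$$|D_x(t)-P(z)|\le C\big(1+n\eta\max_{O_z}|y_x-y_n|\big)\le CK\mathcal M^{2a}.$$

Join $x_*+i\ell_*$ to $z$ by going up to height $\ell_*+|t-x_*|$, across, and down. This path has hyperbolic length $O(1+\log\mathcal M)$, and $\omega\le C\mathcal M^{2a}$ on it. This proves (3.5) for the nearest point $x_*$.

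Integrating down from $i\infty$ gives $|P(i)|\le CKn^a$. Hence $|D_x|\le CKn^\alpha$ near $[-1,1]$. The same bound holds on $\mathbb R$, because $D_x$ is monotone on each side of $[-1,1]$ and vanishes at $\pm\infty$. This gives (3.5) when $|t-x_*|\ge c$. $\square$

### 3.5 Removing the outliers

We treat the right edge; the left edge is the same. Write $\ell=\ell_1$ and $\theta=\theta_1$. Take $L$ large in terms of $K$, and cut $[1+L\ell,1+2L\ell]$ into $\lceil L^{1/5}\rceil$ equal windows $(b,b+l]$. On $\mathcal A_K$ one of the windows is empty, by (3.5).

Let $E_{b,j}$ be the event that $x_{j-1}\le b<x_j$ and that (3.5) holds for $x_*=1$ and all $t\le b$. Then
$$\mathcal A_K\cap\{x_n>1+2L\ell\}\subset\bigcup_{b,j}\big(E_{b,j}\cap\{x_j>b+l\}\big).$$
Condition on $E_{b,j}$ and on all points except $x_j$. Let $f$ be the density of $x_j$ on $(b,x_{j+1})$, with $x_{n+1}=\infty$. The points to its right push it to the left. So for $t\ge b+l/4$,
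$$-\frac{f'}f(t)\ge\frac{\beta n}2y_n(t)-\beta\int_{-\infty}^b\frac{D_x(b)-D_x(s)}{(t-s)^2}ds\ge\frac{\beta n}2y_n(t)-CKL^{1/5}\frac{((t-1)/\ell)^\theta}{t-1}.$$
Near the edge the first term dominates, and the right side is at least $cL^{1/2}/\ell$. Away from the edge the second term is $O(n^\alpha)$.

Let $\ell_{\max}=\max_{x_*}\ell_*$. Then $-f'/f\ge c/\ell_{\max}$, except on an interval of length $O(\ell_*)$ about each exterior zero, where $-f'/f\ge-C/\ell_*$. Thus for $b+l/4\le t_0\le b+l/2$ and $t_0\le s\le t$,
$$f(t)\le Ce^{-c(t-s)/\ell_{\max}}f(s),\qquad\int_{b+l}^\infty f\le Ce^{-cL}\,l\,f(t_0).$$

Muckenhoupt's inequality [Mu] states that
$$\int_{t_0}^{t_1}(F-F(t_0))^2f\le4B\int_{t_0}^{t_1}F'^2f,\qquad B=\sup_s\int_s^{t_1}f\int_{t_0}^sf^{-1}.$$
Here $B\le C\ell_{\max}^2$. Averaging over $t_0$ gives
$$\int_{b+l}F^2f\le Ce^{-cL}\int_bF^2f+C\ell_{\max}^2\int_b(\partial_jF)^2f .$$
For fixed $b$ the events $E_{b,j}$ are disjoint, and $n\ell_{\max}^2\le n^\zeta$. Summing over $b$ and $j$,
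$$\mathbb E\big[F^2\mathbf 1_{\mathcal A_K\cap\{x_n>1+2L\ell\}}\big]\le CL^{1/5}e^{-cL}\,\mathbb EF^2+C_Ln^\zeta\mathcal E(F).$$

If there are no outliers on either side, then $D_x$ vanishes at $\pm(1+2L\ell_{\pm1})$. So (3.5) implies (1.4) with a larger constant. Choosing first $K$ and then $L$ proves Theorem 1.6. $\square$

From now on we fix $\mathcal G$ as in Theorem 1.6 with $\varepsilon=\frac14$. In particular $\mathbb P(\mathcal G)\ge\frac34$.

## 4 The Poincaré inequality on the good set

Let $\nu\ge0$ be the number of interior zeros, and let $M\in\mathbb Z^\nu$ be the vector of values of $N_x$ at these zeros. Put
$$B_m=\mathcal G\cap\{M=m\},\qquad p_m=\mathbb P(B_m).$$
Define $B_m^+$ like $\mathcal G$, but with $K$ replaced by $K+1$ and with each $b_*$ frozen at its value on $B_m$. Then $B_m^+\supset B_{m'}$ whenever $|m-m'|_\infty\le1$, and each configuration lies in boundedly many $B_m^+$. The set $B_m^+$ is defined by pointwise bounds on $N_x$. It is therefore the intersection of $\mathbb W$ with a product of intervals.

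**Lemma 4.1.** *Uniformly in $m$,*
$$\inf_c\mathbb E[(F-c)^2\mathbf 1_{B_m^+}]\le Cn^{\zeta-1}\,\mathbb E[|\nabla F|^2\mathbf 1_{B_m^+}].$$

*Proof.* We find coordinates in which the Hamiltonian is convex, apart from a bounded perturbation.

*A positive vector field.* For $x_*\in\mathcal Z\cap[-1,1]$ let $r_*=\Lambda\ell_*$, with $\Lambda$ a large constant. Let $\chi$ be a smooth cutoff on these scales. It vanishes outside $[-1,1]$ and within $r_*$ of each $x_*$. It equals 1 at points of $[-1,1]$ further than $2r_*$ from every $x_*$. Put
$$u=\chi/\rho_n+\epsilon_0(1-\chi)\,r_*^{-\kappa_*},$$
where the second term is present near $x_*$. We cut $u$ off smoothly beyond distance $r_{\pm1}$ outside $[-1,1]$. For a small fixed $\epsilon_0$, the function $w=u\rho_n$ satisfies $w\le1$ everywhere, and $w\le\frac12$ within $r_*$ of each $x_*$.

Let $t\in(-1,1)$ be further than $3r_*$ from every $x_*$. By (2.3),
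$$U^0[u](t)=\int\frac{1-w(s)}{(t-s)^2}\,ds\ge\frac c{1-t^2}+c\sum_{x_*}\frac{r_*}{(t-x_*)^2}.$$
On $B_m^+$, Lemma 2.1 and (2.4) give
$$|U_x[u]-U^0[u]|\le\frac C\Lambda\sum_{x_*}\frac{r_*}{(r_*+|t-x_*|)^2}.$$
Fix $\Lambda$ so large that this is at most $\frac12U^0[u](t)$, and that all points lie within $r_{\pm1}/2$ of $[-1,1]$.

At distance $d$ from an edge we then have $u/U_x[u]\le Cd^{1-\kappa_*}$. At distance $d$ from an interior zero we have $u/U_x[u]\le Cd^{2-\kappa_*}/r_*$. Hence
$$U_x[u](t)\ge c\,n^{-\zeta}u(t).\tag{4.1}$$

At points within $3r_*$ of $x_*$ we have instead $|U_x[u]|\le C/\ell_*$. This follows from (2.3), except within $r_*/2$ of an edge. There $u$ is constant and $U^0[u]$ is analytic in the disc of radius $r_*$. The bound then follows from the maximum principle on the circle of radius $3r_*/4$.

*Change of coordinates.* Let $\xi_i=\int^{x_i}dt/u(t)$. In these coordinates $B_m^+$ is convex, and the Hamiltonian is $\tilde H=H-\sum\log u(x_i)$. The off-diagonal entries of its Hessian are $-\beta u(x_i)u(x_j)/(x_i-x_j)^2<0$. Since $\sum_j\partial_{\xi_j}\tilde H=\mathcal L_u$, the row sums are $\beta n\,u(x_i)U_x[u](x_i)$. Therefore
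$$\operatorname{Hess}\tilde H\ge\operatorname{diag}\big(\beta n\,u(x_i)\,U_x[u](x_i)\big).$$

Call a label $i$ *central* if $x_i$ can come within $3r_*$ of some $x_*$ in $B^+_m$. By (1.4) there are boundedly many central labels, and each of them stays within $C\ell_*$ of its $x_*$. For a central label we have $u(x_i)\asymp\ell_*^{-\kappa_*}$. So $\xi_i$ varies by $O(1/n)$ about some value $\xi_i^0$, and the row sum is at least $-Cn^2$.

Add $C'n^2(\xi_i-\xi_i^0)^2$ to $\tilde H$ for each central label. This perturbation is bounded. By (4.1) and $n\ell_*^2\le n^\zeta$, the new Hessian is at least $\operatorname{diag}(c\,n^{1-\zeta}u(x_i)^2)$.

The Brascamp–Lieb inequality [BL] states that $\operatorname{Var}F\le\mathbb E\langle(\operatorname{Hess}W)^{-1}\nabla F,\nabla F\rangle$ for a density $e^{-W}$ on a convex set with $\operatorname{Hess}W>0$. Since $\partial_{\xi_i}=u(x_i)\partial_i$, it gives the lemma for the perturbed measure. Removing a bounded perturbation changes both sides by bounded factors, as in [HS]. $\square$

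**Lemma 4.2.** *For every integer $A\ge0$, added to each coordinate,*
$$p_m\,p_{m'}\le p_{m\wedge(m'+A)}\;p_{(m-A)\vee m'} .$$

*Proof.* Apply Lemma 2.2 with $k=-A$. Then $\Phi\ge0$ on the support of $N_x-N_X$. The conditions defining $\mathcal G$ bound either $N_x(t)$ or $N_x(t)-N_x(x_*)$ from above and below. Both kinds of condition are preserved by (2.5). $\square$

## 5 The number of eigenvalues to the left of an interior zero

In this section $h$ has a single real zero $x_*$, which lies in $(-1,1)$. We write $\ell,\kappa,\theta$ for its parameters. We show that $M$ fluctuates on the scale $\sqrt{\log n}$.

**Proposition 5.1.** *There are $c,C>0$ such that, for each fixed $C_0>0$, with $A=\lceil C_0\sqrt{\log n}\,\rceil$ and $n$ large,*
$$\text{(a)}\quad p_{m+A}\,p_{m-A}\le e^{-cC_0^2}\,\mathbb P(M=m)^2,$$
$$\text{(b)}\quad p_m^2\le e^{CC_0^2}\,\mathbb P(M=m+A)\,\mathbb P(M=m-A).$$

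*Proof.* We transport one configuration, without moving the points near $x_*$, and then exchange it with another.

*The vector field.* Put $r=\ell\log\log n$, $\delta=n^{-1/2}$ and $e(t)=\delta+\big||t|-1\big|$. Let
$$w_1=\sqrt{1-t^2}\quad\text{in case (a)},\qquad w_1=\frac{\sqrt{1-t^2}}{((1+\delta)^2-t^2)^{3/4}}\quad\text{in case (b)},$$
$$G(t)=\log\frac{1-x_*t+\sqrt{(1-t^2)(1-x_*^2)}}{|t-x_*|},\qquad\lambda=\frac{w_1(x_*)}{\log(1/r)}\asymp\frac1{\log n}.$$
Let $\chi$ vanish for $|t-x_*|\le r$ and equal 1 for $|t-x_*|\ge2r$. Define
$$v=\chi\,(w_1-\lambda G)/\rho_n .$$
This function continues analytically through $\pm1$. We cut it off smoothly beyond $|t|=1+\delta/2$ in case (b), and beyond a fixed neighbourhood of $[-1,1]$ in case (a). Away from the edges, $|v\rho_n|\le C\lambda\log(2+|t-x_*|/r)$.

With $t=\cos\vartheta$ one has $\mathcal K\sin k\vartheta=\pi k\sin k\vartheta/\sin\vartheta$. It follows that on $(-1,1)$, $\mathcal KG$ is a point mass of size $\pi^2$ at $x_*$, and
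$$\mathcal K\sqrt{1-t^2}=\pi,\qquad\mathcal K\frac{\sqrt{1-t^2}}{s\mp t}=\frac{\pi\sqrt{s^2-1}}{(s\mp t)^2}\quad(s>1).$$
For $b=1+\delta$ we also have
$$(b^2-t^2)^{-3/4}=c\int_b^\infty\Big(\frac1{s-t}+\frac1{s+t}\Big)\frac{ds}{(s^2-b^2)^{3/4}}.$$
So $g:=\mathcal Kw_1$ equals $\pi$ in case (a), and satisfies $g\ge c\,e^{-5/4}$ in case (b).

The removed part $(1-\chi)(w_1-\lambda G)$ is $\lambda$ times a compactly supported function of $(t-x_*)/r$. That function is a logarithm plus a uniformly smooth term near the origin. Hence, on $(-1,1)$ and by analyticity for $|t|\le1+\delta/2$,
$$U^0[v]=g-\sigma,\qquad\int_{\mathbb R}\sigma=\pi^2\lambda,\qquad|\sigma|\le C\lambda\varrho,\qquad\varrho(t):=\frac r{(r+|t-x_*|)^2}.\tag{5.1}$$

*The transport.* Let $u=\gamma Av$, where $\gamma=-\frac1{20}$ in case (a) and $\gamma$ is a large positive constant in case (b). Let $T_s$ be the flow of $u/n$. For $|s|\le1$ it fixes $[x_*-r,x_*+r]$ pointwise, and $T_s'=1+o(1)$. It moves each $t$ by $o(\min(|t-x_*|,e(t)))$. Along a trajectory, $D_x$ changes at the rate $|u\rho_n|$.

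The image of $\mathbb P$ under $T_1$ has the same law of $M$ as $\mathbb P$. Its density is $e^{-H+\Psi}$, where
$$\Psi(x)=\frac1n\int_0^1\mathcal L_u(T_{-s}x)\,ds .$$

*The exchange.* In case (a) take $x\in T_1B_{m+A}$, $x'\in B_{m-A}$ and $k=-A$. Then $M(X)=M(X')=m$. All points lie in $[-\frac32,\frac32]$, so $\Phi\ge2A/3$ on the support of $J:=N_x-N_X\ge0$.

In case (b) take $x\in T_1B_m$, $x'\in B_m$ and $k=A$. Near both edges $T_1$ moves points to the right by $\asymp\gamma An^{-5/8}$. On $\mathcal G$, the $A$ extreme points on each side are within $CAn^{-2/3}$ of the edge. So (2.6) holds, $M(X)=m-A$ and $M(X')=m+A$. Since $\delta^{5/4}=n^{-5/8}$, on the support of $J$ we have
$$\Phi(t)\ge-\frac{CA}{\big||t|-1\big|+n^{-5/8}}\ge-CA\,e(t)^{-5/4},$$
with $C$ independent of $\gamma$.

In both cases $J(x_*)=A$. By (1.4) and (2.5), each of $D_{T_{-s}x}$, $D_{T_{-s}X}$ and $J\circ T_s$ differs from its value at $x_*$ by at most
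$$R(t)=C(1+|t-x_*|/\ell)^\theta+CA\,e(t)^{-1/4}\mathbf 1_{|t-x_*|>c}.$$

We apply Lemma 2.1 to $v$ and to these two configurations. About $x_*$ we partition dyadically down to scale $r$. There ${\rm osc}_I\le C(|I|/\ell)^\theta$, so by (2.4) the error is $o(\lambda)\varrho$. Near the edges ${\rm osc}_I\le CAn^{1/8}$. In case (a) we use intervals of fixed length there, and the error is $o(1)$. In case (b) we partition down to scale $\delta$, with $A_I\le C|I|^{-3/4}$. The error is then at most
$$CAn^{-7/8}\delta^{-3/4}e^{-2}\le CAn^{-1/8}e^{-5/4}.$$
Thus for both configurations, and all $|t|\le1+\delta/2$,
$$U[v]=(1+o(1))\,g-\sigma+o(\lambda)\varrho .$$

Now use (2.2), (5.1), Lemma 2.2 and $\int\varrho R=o(A)$. The quantity
$$\mathcal X=(-H+\Psi)(X)-H(X')-(-H+\Psi)(x)+H(x')$$
satisfies
$$\frac{\mathcal X}\beta\ge\int J\Phi\,dt+(1+o(1))\,\gamma A\int_0^1\!\!\int J(T_st)\,g(t)\,dt\,ds-(\pi^2+o(1))\,\gamma\lambda A^2 .$$
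In both cases the first two terms have a nonnegative sum, by the bounds on $\Phi$ and $g$ and the choice of $\gamma$. So $\mathcal X\ge cC_0^2$ in case (a), and $\mathcal X\ge-CC_0^2$ in case (b).

Finally apply the second part of Lemma 2.2. Take for $f_1,f_3$ the density $e^{-H+\Psi}$, and for $f_2,f_4$ the density $e^{-H}$. Restrict $f_1,f_2$ to the sets from which $x,x'$ were chosen, and $f_3,f_4$ to the values of $M(X),M(X')$. Multiplying $f_3$ by the appropriate constant gives (a) and (b). $\square$

## 6 Asymptotics for $t_{\rm rel}$: Proof of Theorem 1.5

### 6.1 Upper bounds

Let $F_m$ be the mean of $F$ on $B_m$, and let $m_0$ maximise $p_m$. Lemma 4.1 gives
$$\sum_m\mathbb E[(F-F_m)^2\mathbf 1_{B_m}]+\mathcal D\le Cn^\zeta\mathcal E(F),\qquad \mathcal D:=\sum_{|m-m'|_\infty=1}\min(p_m,p_{m'})(F_m-F_{m'})^2 .$$
Apply Theorem 1.6 to $F-F_{m_0}$. We obtain
$$\operatorname{Var}F\le Cn^\zeta\mathcal E(F)+C\sum_mp_m(F_m-F_{m_0})^2 .\tag{6.1}$$

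*Part 2.* If there is no interior zero, the last sum vanishes.

*Part 1.* Let $m\ne m_0$, and put $A=|m-m_0|_\infty-1$. Apply Lemma 4.2 to $(m,m_0)$ if some coordinate of $m-m_0$ equals $A+1$, and to $(m_0,m)$ otherwise. Since $p_{m_0}$ is maximal, this gives a neighbour of $m$ with weight at least $p_m$. In that neighbour, the extreme coordinates of one sign have moved towards $m_0$.

So $m$ is joined to $m_0$ by a path of length at most $2|m-m_0|_\infty$ along which $p$ does not decrease. By (1.4), the support of $p$ has diameter at most $Cn^\alpha$. By Cauchy–Schwarz, the last sum in (6.1) is at most $Cn^{(\nu+1)\alpha}\mathcal D$. As $\alpha$ is arbitrarily small, $t_{\rm rel}\le n^{\zeta+o(1)}$.

*Part 3.* By Lemma 4.2, the sequence $p_m$ is log-concave with no internal zeros. Choose $C_0$ large in Proposition 5.1(a). Taking square roots and summing,
$$\tfrac14\ge\sum_m\min(p_{m+A},p_{m-A})\ge\tfrac34-4Ap_{m_0}.$$
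Hence $p_{m_0}\ge1/(8A)$. By unimodality, $p_{m_0\pm16A}\le1/(16A)\le p_{m_0}/2$. Log-concavity then gives $\sum_{j\ge m}p_j\le32Ap_m$ for $m\ge m_0$.

Put $\tilde F_m=F_m-F_{m_0}$. Summation by parts gives
$$\sum_{m>m_0}p_m\tilde F_m^2\le64A\sum_{m>m_0}p_m|\tilde F_m|\,|F_m-F_{m-1}| .$$
So the left side is at most $(64A)^2\mathcal D$. The same holds for $m<m_0$. By (6.1), $t_{\rm rel}\le Cn^\zeta\log n$.

### 6.2 Lower bounds

*A constant lower bound.* Take $F=\sum x_i$, so that $\mathcal E(F)=1/\beta$. By (2.1) with $u=1$,
$$\mathbb E\mathcal L_1=0,\qquad\mathbb E[\mathcal L_1F]=n,\qquad\mathbb E\mathcal L_1^2=\frac{\beta n}2\,\mathbb E\sum V''(x_i).$$
By (2.1) with $u(t)=t$ we have $\mathbb E\sum x_iV'(x_i)\le Cn$, and therefore $\mathbb E\mathcal L_1^2\le Cn^2$. So $\operatorname{Var}F\ge c$.

*Edges and interior zeros.* Let $r=\Lambda\ell_*$, with $\Lambda$ a large constant. Put
$$F=\sum_i\varphi\Big(\frac{x_i-x_*}r\Big),\qquad\varphi(s)=\max(-5,\min(s,5)).$$
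By Lemma 3.5, and (3.2) applied to the constant function, the number of points within $5r$ of $x_*$ has bounded second moment. Hence $\mathcal E(F)\le C/(n\ell_*^2)$.

Let $I\subset(-1,1)$ be an interval of length $r$ at distance $r$ from $x_*$. On $\mathcal G$ it contains between 1 and $C$ points. Condition on the points outside $I$, with values that occur in $\mathcal G$. The points inside have density proportional to $\prod|x_i-x_j|^\beta\prod f(x_i)$.

Let $3I$ be the concentric triple of $I$. Then $f$ is the product of at most $C$ factors $|t-x_j|^\beta$ with $x_j\in3I\setminus I$, and of a factor with logarithmic derivative
$$\beta\int_{\mathbb R\setminus3I}\frac{dD_x(s)}{t-s}-\beta n\,{\rm p.v.}\!\int_{3I}\frac{\rho_n(s)}{t-s}\,ds=O(1/r).$$
So $\sup_If$ is at most a constant times the infimum of $f$ on the middle half of $I$. Given any subinterval of the middle half of length $r/10$, all the points in $I$ therefore lie in it with conditional probability at least $c$. It follows that $\operatorname{Var}F\ge c$, and $t_{\rm rel}\ge c\,n\ell_*^2=c\,n^{1-2\Delta_*}$.

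*The logarithm.* In the setting of part 3, take $C_0=1$ in Proposition 5.1(b). One of $m\pm A$ is at distance at least $A$ from $\mathbb EM$. So
$$\tfrac34\le\sum_mp_m\le C\,\mathbb P(|M-\mathbb EM|\ge A)^{1/2}.$$
Thus $\operatorname{Var}M\ge c\log n$. For the same $F$ as above, $F+10M-5n$ is bounded in $L^2$. Hence $\operatorname{Var}F\ge c\log n$, and $t_{\rm rel}\ge c\,n^\zeta\log n$.

*Exterior zeros.* Let $x_*>1$; the other side is the same. Let $f$ be the density of $x_n$, and let $t<t'$ lie within $\ell_*$ of $x_*$. Then
$$\frac{f(t')}{f(t)}\ge\mathbb E[\Gamma\mid x_n=t],\qquad\Gamma=e^{-\frac{\beta n}2(V(t')-V(t))}\prod_{i<n}\Big(\frac{t'-x_i}{t-x_i}\Big)^\beta .$$
The function $\Gamma$ is increasing in each $x_i$. By the four functions theorem, the law of $(x_1,\dots,x_{n-1})$ given $x_n=s$ is stochastically increasing in $s$. Hence $\mathbb E[\Gamma\mid x_n=t]\ge\mathbb E[\Gamma\mathbf 1_{\mathcal G}]$.

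On $\mathcal G$,
$$\log\Gamma=\beta\int_t^{t'}\Big(-\frac n2y_n+O(n^\alpha)\Big)\ge-C .$$
So $f(t')\ge cf(t)$, and
$$\mathbb P(x_*-\ell_*\le x_n\le x_*)\le C\,\mathbb P(x_n\ge x_*).$$
Let $F$ be the function of $x_n$ which rises linearly from 0 at $x_*-\ell_*$ to 1 at $x_*$, and is constant elsewhere. It vanishes on $\mathcal G$. Therefore
$$\operatorname{Var}F\ge\tfrac34\,\mathbb P(x_n\ge x_*)\ge c\,n\ell_*^2\,\mathcal E(F).$$

Together these bounds give $t_{\rm rel}\ge cn^\zeta$, and Theorem 1.5 is proved. $\square$

## 7 Example applications

### 7.1 The Painlevé II transition

Take
$$h_n(t)=\frac{16\,(t^2+\tau n^{-2/3})}{1+4\tau n^{-2/3}},\qquad\tau\in\mathbb R .$$
The limiting potential is $V=4t^4-4t^2$. In the variable $x=2t$ this is the critical double well $x^4/4-x^2$. The parameter $\tau$ runs through the double scaling window of [BI], and the equilibrium measure has two cuts when $\tau<0$.

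The origin is an interior zero with $\Delta_*=\frac13$. For every $\tau$ and every $\beta>0$, Theorem 1.5 gives
$$t_{\rm rel}\asymp n^{1/3}\log n .$$
The slow variable is the number of eigenvalues in each well.

### 7.2 A zero passing through the edge

Take $h(t)=16(t-b)^2/(1+4b^2)$ with $b$ real, so that $V$ is quartic. Then
$$t_{\rm rel}\asymp\begin{cases}n^{1/3}\log n,&|b|<1,\\ n^{3/7},&|b|=1,\\ n^{1/3},&|b|>1.\end{cases}$$
The middle case is the singular edge of [CV]. In the last case the equilibrium measure is regular, and yet the dynamics slows down. The slow mode is the return of a stray eigenvalue past the flat point $b$.

If $h$ has no real zero, then $t_{\rm rel}\asymp1$, whether or not $V$ is convex.
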